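\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{qst}{Question}

\title[Rational images of products of curves]{Rational images of products and symmetric powers of very general curves}
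\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14E05, Secondary: 14H10, 32J25}

\begin{document}

\begin{abstract}
We determine all non-uniruled varieties that are rationally dominated by a product of any number of very general curves of genus at least two. They are the subproducts, and certain quotients of these by the hyperelliptic involutions of the factors of genus two. We also prove that a dominant rational map from the $n$-th symmetric power of a very general curve of genus at least $6n-1$ is either birational or has a rationally connected target.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complex projective variety dominates only finitely many varieties of general type, up to birational equivalence. This extension of the theorem of de Franchis and Severi follows from the work of Maehara~\cite{Ma} and the boundedness of pluricanonical maps~\cite{HM}; see~\cite{BJR} for an orbifold version. Listing these varieties is a different matter. One expects that a very general member of a natural family has only the obvious non-uniruled images, as is classical for curves. For surfaces in $\bP^3$ this was studied by Guerra and Pirola~\cite{GP} and proved by Lee and Pirola~\cite{LP1}. There are partial results for complete intersection surfaces~\cite{CCR}, and for morphisms from hypersurfaces of higher dimension~\cite{LLZ}.

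Products of curves are an interesting test, since special products dominate a large number of surfaces of general type~\cite{Ca}. Bastianelli and Pirola~\cite{BaP} proved that the product of two very general curves of genus $g\ge7$ and $g'\ge2$ has no rational map of degree $>1$ onto a surface of general type. Lee and Pirola~\cite{LP2} extended this to all non-ruled targets when $g'\ge3$. They also treated the symmetric square of a very general curve of genus at least $10$. Maps of low degree from these surfaces are studied in~\cite{CM,IMZ}.

The proofs in~\cite{BaP,LP2} use Hodge theory to reduce to a target with $p_g=q=0$. They then appeal to the classification of surfaces and to bounds on numbers of moduli. This second step requires a large genus, and it has no known counterpart in dimension three or more.
$$\diamond$$
We call a tuple of curves $(C_1,\dots,C_n)$ \emph{very general} if its point in $\prod M_{g_i}$ lies on no proper subvariety defined over $\overline{\Q}$. By~\cite{GHS}, the maximal rationally connected (MRC) quotient of any variety is non-uniruled. The basic problems are therefore the following.

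\begin{qst}\label{q1}
Which non-uniruled varieties are dominated by a product of very general curves?
\end{qst}
\begin{qst}\label{q2}
Which are dominated by a symmetric power of a very general curve?
\end{qst}

We answer Question~\ref{q1} for any number of factors of genus at least two. For $I\subset\{1,\dots,n\}$ write $X_I=\prod_{i\in I}C_i$. When $g_i=2$, let $\iota_i$ be the hyperelliptic involution of $C_i$, acting trivially on the other factors. Let $H_I$ be the group generated by the $\iota_i$ with $i\in I$ and $g_i=2$.

\begin{thmA}
Let $X=C_1\times\dots\times C_n$ be a product of very general curves of genus $g_i\ge2$, and let $f:X\dashrightarrow Y$ be a dominant rational map to a non-uniruled variety. Then $f$ is birationally equivalent to the natural map $X\to X_I/G$, for some $I$ and some subgroup $G\subset H_I$ containing none of the $\iota_i$. Conversely, all these quotients are of general type.
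\end{thmA}

To our knowledge this is new for every $n\ge3$. For $n=2$ it removes the restrictions on the genera in~\cite{BaP,LP2}. Applying it to MRC quotients gives the following.

\begin{corB}
Suppose all $g_i\ge3$, and let $Y$ be a smooth projective variety dominated by $X$. Then the MRC quotient of $Y$ is birational to some $X_I$. In particular, if $Y$ has no holomorphic one-form, then it is rationally connected.
\end{corB}

We answer Question~\ref{q2} under a linear bound on the genus.

\begin{thmC}
Let $C$ be a very general curve of genus $g\ge 6n-1$, and let $f:C^{(n)}\dashrightarrow Y$ be a dominant rational map. Then either $f$ is birational or $Y$ is rationally connected.
\end{thmC}

The case $n=2$ is contained in~\cite{LP2}. Some bound on $g$ is necessary, see Section~\ref{s:examples}, but we do not claim that ours is optimal.

Both theorems rest on the following descent property, in which nothing is assumed about the target.

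\begin{thmD}
Let $X$ be a product of very general curves of genus at least $2$, or a symmetric power of such a curve. Let $X'\to X$ be a birational morphism and $\phi:X'\to Y$ a generically finite surjective morphism, with $X'$ and $Y$ smooth and projective. Then every bicanonical form on $X'$ whose divisor is at least the ramification divisor of $\phi$ is the pull-back of a bicanonical form on $Y$.
\end{thmD}

Theorem~D comes from the compatibility of the trace with the Yukawa coupling of~\cite{CGGH}. In dimension one, this is the duality between push-forward of quadratic differentials and pull-back of Beltrami forms used in Thurston's theory~\cite{DH}. Products of Kodaira--Spencer classes also appear in~\cite[\S2]{LP2}, where they act on two-forms of \'etale covers.

When $Y$ is not uniruled, $K_Y$ is pseudo-effective. Positivity of direct images then produces forms to which Theorem~D applies, and their ratios are functions on $Y$. No case of the abundance conjecture is assumed. For symmetric powers we construct these forms on a trigonal curve, so we must know that the degree of $f$ does not drop under specialization. This follows from the Jacobian formula for log discrepancies of valuations, used as in~\cite{Fa}.
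$$\diamond$$
There are three sections. The first contains the proof of Theorem~D and the facts on positivity and valuations that we need. The second proves Theorem~A. The third proves Theorem~C and ends with some examples.

\section{Bicanonical forms}

In the next two subsections, $f:X\dashrightarrow Y$ is a dominant map of degree $k$ between smooth projective varieties of dimension $n$. We set
$$L=f^*\C(Y)\subset\C(X),\qquad V=f^*H^0(Y,2K_Y)\subset H^0(X,2K_X).$$
The ratio of two non-zero elements of $V$ lies in $L$. We fix a birational morphism $\pi:X'\to X$, with $X'$ smooth and projective, such that $\phi=f\circ\pi$ is a morphism. Let $J_\pi$ and $J_\phi$ be the Jacobian determinants, and let $K_\pi$ and $R$ be their divisors.

\subsection{The trace formula}\label{s:trace}

A rational bicanonical form on $X$ can be written $\Theta=h\,f^*\eta$, with $h\in\C(X)$ and $\eta$ a rational bicanonical form on $Y$. We set $\Tr\Theta=\Tr_{\C(X)/L}(h)\,\eta$.

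\begin{defi}
A form $\Theta\in H^0(X,2K_X)$ is admissible if $\Div(\pi^*\Theta)\ge R$.
\end{defi}

This means that $\pi^*\Theta=J_\phi\,\theta$ with $\theta\in H^0(K_{X'}+\phi^*K_Y)$. Then $\Tr\Theta$ is the image of $\theta$ under the trace map $\phi_*K_{X'}\to K_Y$, so it is regular. Elements of $V$ are admissible, since they even satisfy $\Div(\pi^*\Theta)\ge 2R$.

The product of $n$ classes in $H^1(X,T_X)$ lies in $H^n(X,-K_X)$, which is Serre dual to $H^0(X,2K_X)$.

\begin{prop}\label{p:trace}
Suppose $X\leftarrow X'\to Y$ is the fiber at $b$ of a diagram of smooth projective families over a smooth variety $B$. Pick $n$ tangent vectors at $b$, with Kodaira--Spencer classes $\xi_j\in H^1(T_X)$ and $\zeta_j\in H^1(T_Y)$. Then every admissible form $\Theta$ satisfies
$$\langle\Theta,\xi_1\cdots\xi_n\rangle=\langle\Tr\Theta,\zeta_1\cdots\zeta_n\rangle.$$
\end{prop}

\begin{proof}
Let $\xi'_j$ be the corresponding classes on $X'$, and let $\Xi$, $\Xi'$, $Z$ be the products of the $\xi_j$, $\xi'_j$, $\zeta_j$. By functoriality, $d\pi(\xi'_j)=\pi^*\xi_j$ and $d\phi(\xi'_j)=\phi^*\zeta_j$. Hence $J_\pi\Xi'=\pi^*\Xi$ and $J_\phi\Xi'=\phi^*Z$.

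Write $\pi^*\Theta=J_\phi\theta=J_\pi\theta_1$, where $\theta_1\in H^0(K_{X'}+\pi^*K_X)$ has trace $\Theta$ on $X$. Trace and pull-back are adjoint for Serre duality, so
$$\langle\Theta,\Xi\rangle=\langle\theta_1,\pi^*\Xi\rangle=\langle\pi^*\Theta,\Xi'\rangle=\langle\theta,\phi^*Z\rangle=\langle\Tr\Theta,Z\rangle.\qedhere$$
\end{proof}

\noindent\emph{Spreading out}.
Let $X$ be as in Theorem~D. The curves and the diagram $X\leftarrow X'\to Y$ are defined over a finitely generated $\overline{\Q}$-subalgebra of $\C$. After localizing, we obtain smooth projective families over a smooth irreducible variety $B$ defined over $\overline{\Q}$. Our data form the fiber at a point $b\in B(\C)$ lying on no proper $\overline{\Q}$-subvariety. Since the curves are very general, $B$ dominates $\prod M_{g_i}$. By generic smoothness, the Kodaira--Spencer map $T_bB\to\bigoplus H^1(T_{C_i})$ is surjective.

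\begin{proof}[Proof of Theorem~D]
We must show that an admissible form $\Theta$ lies in $V$. Subtracting $\frac1kf^*\Tr\Theta$, we may assume $\Tr\Theta=0$, and we show that $\Theta=0$. By Proposition~\ref{p:trace}, $\Theta$ annihilates every product of $n$ Kodaira--Spencer classes of the family over $B$.

If $X=\prod C_i$, take one class from each $H^1(T_{C_i})$. By the K\"unneth formula these products span $H^n(X,-K_X)$, so $\Theta=0$.

If $X=C^{(n)}$, let $q:C^n\to X$ be the quotient map. Then $q^*\Theta$ is a symmetric tensor in $H^0(2K_C)^{\otimes n}$. A class $\xi\in H^1(T_C)$ induces the class $\sum p_i^*\xi$ on $C^n$, whose $n$-th power is $\pm n!\,\xi^{\otimes n}$. Proposition~\ref{p:trace} applied to $q$ gives $\langle q^*\Theta,\xi^{\otimes n}\rangle=0$ for all $\xi$. Hence $q^*\Theta=0$.
\end{proof}

\subsection{Positivity}\label{s:positivity}
~

\noindent\emph{Direct images}.
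A semipositive line bundle $(M,h)$ is a line bundle with a singular metric whose local weights are plurisubharmonic (psh) and not identically $-\infty$. Its multiplier ideal is denoted by $\cJ(h)$. We use two standard results.
\begin{itemize}
\item[(OT)] Let $Z$ be a smooth projective family over a disc, and let $(M,h)$ be semipositive on $Z$ with $h|_{Z_0}\not\equiv\infty$. Then every holomorphic $L^2$ section of $K_{Z_0}+M$ extends to a holomorphic $L^2$ section of $K_Z+M$. This is the Ohsawa--Takegoshi theorem, see~\cite{OT,HPS}.
\item[(DI)] Let $p:Z\to C$ be a fibration of a smooth projective variety over a smooth curve, and let $(M,h)$ be semipositive. Then $p_*(K_{Z/C}\otimes M\otimes\cJ(h))$ carries a semipositive singular metric. In particular, it and all its quotients have non-negative degree. See~\cite{BeP,PT} and~\cite[Theorem~21.1]{HPS}.
\end{itemize}
We say that a smooth projective variety $Z$ has property (NV) if $K_Z\otimes M\otimes\cJ(h)$ has a non-zero section for every semipositive $(M,h)$.

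\begin{lem}\label{l:RR}
Suppose $Z$ has property {\rm (NV)}. Let $C$ be a curve of genus $g\ge2$, let $p:C\times Z\to C$ be the projection, and let $(M,h)$ be semipositive on $C\times Z$. Write
$$\cG=p_*(K_{C\times Z}\otimes M\otimes\cJ(h))=K_C\otimes\cE.$$
Then $\cE$ has rank $r\ge1$ and degree $\ge0$. For every line bundle $N$ on $C$,
\begin{equation}\label{e:RR}
h^0(\cG\otimes N)\ge\deg\cE+r(g-1+\deg N),
\end{equation}
with equality when $\deg N>0$. In particular, products of curves of genus at least $2$ have property {\rm (NV)}.
\end{lem}

\begin{proof}
Choose a fiber on which $h\not\equiv\infty$. By (NV) and (OT), the torsion-free sheaf $\cE$ is non-zero. By (DI), $\deg\cE\ge0$, and $H^1(\cG\otimes N)^*=\mathrm{Hom}(\cE,N^{-1})$ vanishes when $\deg N>0$. Riemann--Roch gives~\eqref{e:RR}. The last statement follows by induction, starting from a point.
\end{proof}

\noindent\emph{Volume forms}.
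A \emph{psh volume form} on $X$ is a measure $\mu$ that is locally $e^\varphi|dz|^2$ with $\varphi\not\equiv-\infty$ psh. It is the same thing as a semipositive metric on $K_X$. For example, $|\eta|$ is a psh volume form for each non-zero bicanonical form $\eta$. We set
$$U(\mu)=H^0(X,2K_X\otimes\cJ(\mu))=\Big\{\Theta\in H^0(2K_X):\int_X|\Theta|^2/\mu<\infty\Big\}.$$
We say that $\mu$ is \emph{subordinate} to $f$ if $\pi^*\mu\le c\,|J_\phi|^2|dz|^2$ locally on $X'$, for some constant $c$.

\begin{lem}\label{l:sub}
If $\nu$ is a psh volume form on $Y$, then $f^*\nu$ is a psh volume form subordinate to $f$. Such a $\nu$ exists when $Y$ is not uniruled. If $X$ is as in Theorem~D and $\mu$ is subordinate to $f$, then $U(\mu)\subset V$.
\end{lem}

\begin{proof}
The weights of $f^*\nu$ are psh where $f$ is regular, and psh functions extend across sets of codimension two. Subordination holds because the weights of $\nu$ are locally bounded above. If $Y$ is not uniruled, then $K_Y$ is pseudo-effective~\cite{BDPP}, so it carries a semipositive metric.

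For $\Theta\in U(\mu)$, the meromorphic section $\pi^*\Theta/J_\phi$ is locally $L^2$, hence holomorphic. So $\Theta$ is admissible, and Theorem~D applies.
\end{proof}

\subsection{Valuations and specialization}

Let $\eta\ne0$ be a rational bicanonical form on a variety, and let $w=c\,\ord_E$ be a divisorial valuation, where $E$ is a prime divisor on a smooth model. Put
$$A_\eta(w)=c\,\big(1+\tfrac12\ord_E\eta\big).$$
Let $F$ be a dominant generically finite map. If $F_*\ord_E=e\,\ord_{E'}$, then $\ord_EF^*\eta=e\,\ord_{E'}\eta+2(e-1)$. Therefore
\begin{equation}\label{e:jac}
A_\eta(F_*w)=A_{F^*\eta}(w).
\end{equation}
This is a form of the Jacobian formula of~\cite[\S1.3]{Fa}, where it is used to show that the locus of vanishing log discrepancy is totally invariant. The function $A_\eta$ is, up to normalization, the weight function of~\cite{MN}.

\begin{prop}\label{p:special}
Let $\cX\to T$ be a smooth projective family with connected fibers over a smooth curve, and let $t$ be a local parameter at $0\in T$. Let $F:\cX\dashrightarrow\cY$ be a dominant map of degree $k$ over $T$. Denote by $L_0\subset\C(X_0)$ the residue field of $F_*\ord_{X_0}$.

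Suppose $\eta$ is a rational bicanonical form on $\cY$ such that $F^*\eta$ is regular near $X_0$ and does not vanish identically on $X_0$. Then $[\C(X_0):L_0]=k$. Moreover, $(F^*\eta/dt^2)|_{X_0}$ is the pull-back of a rational bicanonical form on a model of $L_0$.
\end{prop}

\begin{proof}
Put $v=\ord_{X_0}$, and let $w$ be a valuation with $F_*w=F_*v$. Then $w$ is divisorial and $w(t)=1$, so its center lies in $X_0$. Let $A_\cX$ be the usual log discrepancy. By~\eqref{e:jac},
$$1=A_{F^*\eta}(v)=A_{F^*\eta}(w)=A_\cX(w)+\tfrac12w(\Div F^*\eta)\ge A_\cX(w).$$
As $X_0$ is a smooth divisor, $A_\cX(w)>w(t)=1$ unless $w=v$. So $v$ is the only extension of $F_*v$. It is unramified because $v(t)=1$, hence its residue degree is $k$.

For the last claim, choose a smooth model of $\cY$ on which $F_*v$ is given by a divisor. This divisor has multiplicity one in the fiber, and we restrict $\eta/dt^2$ to it.
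\end{proof}

\section{Products of curves}

Let $X=\prod C_i$ be as in Theorem~A. In the first two subsections we assume that $Y$ is smooth, projective, non-uniruled and of dimension $n\ge1$. By Lemmas~\ref{l:RR} and~\ref{l:sub}, $V\ne0$. Set
$$k_i=[L\cdot\C(C_i):L].$$
This is the number of distinct $i$-th coordinates of the points in a general fiber of $f$. Our aim is to find an index with $k_i\le2$.

\subsection{Factors of genus at least three}

\begin{prop}\label{p:three}
If $g_i\ge3$, then $k_i\le2$.
\end{prop}

Write $C=C_i$ and $g=g_i$, and let $p:X\to C$ be the projection. To a psh volume form $\mu$ we attach $\cG$, $\cE$ and $r$ as in Lemma~\ref{l:RR}, with $M=K_X$. Thus $H^0(\cG)=U(\mu)$.

\begin{lem}\label{l:slope}
There is a psh volume form subordinate to $f$ for which $\deg\cE\ge r(g-2)$.
\end{lem}

We prove the lemma after the proposition.

\begin{proof}[Proof of Proposition~\ref{p:three}]
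Suppose $k_i\ge3$, and pick three distinct points $c_1,c_2,c_3$ in the projection of a general fiber of $f$. Choose a line bundle $N_0$ of degree $g-1$ with no cohomology, and put $N=N_0(c_1+c_2+c_3)$. Evaluation at the $c_j$ identifies $H^0(N)$ with $\C^3$. The same holds at the corresponding points of all nearby fibers. Hence a basis $s_1,s_2,s_3$ of $H^0(N)$ is linearly independent over $L$.

Take $\mu$ as in Lemma~\ref{l:slope}, and put $\chi=\deg\cE+r(g-1)\ge r(2g-3)$. Since $U(\mu)\subset V$, the subspaces $s_jU(\mu)$ of $H^0(\cG\otimes N)$ are in direct sum. By~\eqref{e:RR},
$$3\chi\le3\dim U(\mu)\le h^0(\cG\otimes N)=\chi+r(g+2).$$
This gives $2(2g-3)\le g+2$, which is false for $g\ge3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:slope}]
We show by induction on $s=0,\dots,2g-4$ that there is a subordinate $\mu$ with $\deg\cE\ge rs/2$. For $s=0$, use Lemmas~\ref{l:RR} and~\ref{l:sub}.

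Assume the claim for some $s<2g-4$. Let $D$ be a general effective divisor of degree $s+1$ on $C$. By~\eqref{e:RR},
$$h^0(\cG(-D))\ge r(g-2-s/2)>0.$$
So some non-zero $\eta\in V$ vanishes on $p^*D$. As $D$ is general, $\pi^*p^*D$ and $R$ have no common component. Hence
\begin{equation}\label{e:div}
\Div(\pi^*\eta)\ge2R+\pi^*p^*D.
\end{equation}
Give $\cO(D)$ a smooth metric of positive curvature, let $\sigma_D$ be its canonical section, and set $\mu'=|\eta|/p^*\|\sigma_D\|$. This is a psh volume form, and it is subordinate to $f$ by~\eqref{e:div}. Its curvature is at least half the pull-back of the curvature of $\cO(D)$.

Let $\cE'$ be the associated bundle, of rank $r'$. Take a connected \'etale double cover $\tau:C'\to C$, and write $\tau^*\cO(D)=N'^{\otimes2}$. After base change, the metric $\mu'$ twisted by $N'^{-1}$ is still semipositive, and the twist does not change the multiplier ideal. By (DI), $\tau^*\cE'\otimes N'^{-1}$ has non-negative degree. That is, $\deg\cE'\ge r'(s+1)/2$.
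\end{proof}

\subsection{Factors of genus two}

Suppose now that all $g_i=2$. Choose equations $y_i^2=P_i(x_i)$ with $P_i$ monic of degree $6$. Applying general M\"obius transformations, we may assume that the $6n$ roots are algebraically independent. We identify $H^0(2K_X)$ with the space of polynomials of degree at most $2$ in each $x_i$, by multiplying these with $\prod dx_i^2/y_i^2$. In particular, all bicanonical forms are invariant under the $\iota_i$.

\begin{prop}\label{p:two}
Some $x_i$ belongs to $L$. In particular $k_i\le2$ for this index.
\end{prop}

\begin{proof}
Assume that no $x_i$ lies in $L$. We reach a contradiction in three steps.

\medskip
\noindent{\bf 1.} \emph{The space $V$ contains a form $\eta=\prod_i(x_i-a_i)(x_i-b_i)$, where $a_i\ne b_i$ are roots of $P_i$.}

Call $x_i-a$ a Weierstrass factor if $P_i(a)=0$. Choose $\eta\in V\setminus\{0\}$ with the largest possible number of distinct Weierstrass factors, and put $\mu=|\eta|$. A Weierstrass factor vanishes to order two along a divisor of $X$. So each Weierstrass factor of $\eta$ divides every element of $U(\mu)\subset V$.

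Fix $i$ and drop it from the notation. The sheaf $\cG$ attached to $\mu$ is an $\iota$-invariant subsheaf of $2K_C\otimes W$, where $W$ is the space of bicanonical forms on the product of the other factors. It has rank $r\ge1$ and $\chi(\cG)\ge r$. Its direct image on $\bP^1$ splits as $\cF^+\oplus y\cF^-$, where
$$\cF^+\subset\cO(2)\otimes W,\qquad\cF^-\subset\cO(-1)\otimes W$$
both have rank $r$. Note that $H^0(\cF^+)=U(\mu)$.

If $\cF^+$ had a summand of positive degree, then $U(\mu)$ would contain non-zero forms $\Theta$ and $x\Theta$, and $x$ would lie in $L$. Hence $\chi(\cF^+)\le r$. Also $\chi(\cF^-)\le0$. Both inequalities must be equalities. So $\cF^+\simeq\cO^{\oplus r}$, and $\cF^-=\cO(-1)\otimes W'$ for a subspace $W'\subset W$ of dimension $r$. Multiplication by $y$ gives
$$P\cdot\cO(-4)\otimes W'\subset\cF^+\subset\cO(2)\otimes W'.$$
The cokernel of the second inclusion has length $2r$. It is killed by $P$, so it has length at most $r$ at each root of $P$. Its support therefore contains at least two roots.

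At such a root $a$, evaluation $U(\mu)\to W'$ is not surjective. Both spaces have dimension $r$, so some non-zero element of $U(\mu)$ is divisible by $x-a$. By maximality, $x-a$ divides $\eta$. This proves the claim.

\medskip
\noindent{\bf 2.} \emph{The variety $Y$ has a minimal model with numerically trivial canonical class.}

Write $\eta=f^*\eta_Y$ and $\Div\eta=2\Delta$. Here $\Delta$ is the sum of the $2n$ smooth divisors $\{x_i=a_i\}$ and $\{x_i=b_i\}$. The divisor
$$E=\tfrac12\phi^*\Div\eta_Y=\pi^*\Delta+K_\pi-R$$
is integral and effective. Suppose it contains the strict transform $S'$ of a component $S=\{x_i=a\}$ of $\Delta$. Since $S$ is smooth, $K_\pi-\pi^*S\ge-S'$. For $\Theta=\eta/(x_i-a)$ we get
$$\Div(\pi^*\Theta)-R\ge E+\pi^*(\Delta-S)+K_\pi-\pi^*S\ge E-S'\ge0.$$
By Theorem~D, $\Theta\in V$. Then $x_i\in L$, contrary to our assumption.

So $E$ is $\pi$-exceptional. For any divisor $A$ on $Y$, the numbers $h^0(2mK_Y+A)\le h^0(X,\pi_*\phi^*A)$ are then bounded, so $K_Y$ has numerical dimension zero. A smooth projective variety with this property has a minimal model with $K\equiv0$, by~\cite{Dr,Go}. We replace $Y$ by this model. The form $\eta_Y$ now has no zero on the smooth locus of $Y$.

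\medskip
\noindent{\bf 3.} \emph{Moving $a_1$ and $b_1$.}

Write $P_i=(x-a_i)(x-b_i)Q_i$, so that $\eta=\prod dx_i^2/Q_i(x_i)$. Spread out $Y$, $f$, $\eta_Y$ and the roots over a variety $B$, as in Section~\ref{s:trace}. The map $B\to\bA^{6n}$ given by the roots is smooth at $b$.

Pick two distinct roots $c,c'$ of $Q_1$. Let $\ell\subset\bA^{6n}$ be the line along which $(a_1,b_1)$ moves to $(c,c')$ while the other roots stay fixed, and let $t$ be a coordinate on $\ell$. Choose a smooth curve $T\subset B$ through $b$ which is \'etale over $\ell$. After shrinking $T$, we have a dominant map $F:\cX\dashrightarrow\cY$ of degree $k$ over $T$, where $\cY\to T$ is flat and projective with normal fibers. On the smooth locus of $\cY\to T$ there is a nowhere vanishing relative bicanonical form $\eta_\cY$, whose pull-back is $\prod dx_i^2/Q_i(x_i)$.

The $Q_i$ do not depend on $t$. Hence
$$\Omega=\bigwedge_i\frac{dx_i}{\sqrt{Q_i(x_i)}}$$
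is a holomorphic $n$-form on the total space $\cX$, locally defined up to sign. Let $\partial$ be the rational vector field on $\cX$ with $\partial x_i=0$ and $\partial t=1$. Its contraction with $dt\wedge\Omega$ is $\Omega$. Averaging $\partial$ over the fibers of $F$ gives a rational vector field $\partial'$ on $\cY$ with $\partial't=1$.

Near a smooth point of $\cY\to T$, choose a holomorphic volume form $\omega$ with $\omega^2=\eta_\cY\,dt^2$. On a resolution of $F$, its pull-back is $dt\wedge\Omega$ for a determination of $\Omega$. The contraction of $\partial'$ with $\omega$ is $1/k$ times the trace of this holomorphic $n$-form, so it is holomorphic. Thus $\partial'$ is regular in codimension one, and therefore on all of the normal variety $\cY$. Its flow identifies $Y$ with all nearby fibers.

The scheme $\mathrm{Isom}_T(\cY,Y\times T)$ has countably many components, so one of them dominates $T$. After a finite base change we obtain a dominant generically finite map $\cX\dashrightarrow Y\times T$ over $T$.

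Complete $T$, and let $0$ be a point above $(c,c')$. There the first curve degenerates to a rational curve with two nodes. So near $0$ the variety $\cX$ has a smooth model $\cC_1\times C_2\times\dots\times C_n$, proper over $T$, in which the central fiber of $\cC_1$ is a union of rational curves. Exceptional divisors over a smooth variety are ruled~\cite[VI.1.2]{Ko}. Hence every divisorial valuation centered in the central fiber has a uniruled residue field. An extension of $\ord_{Y\times\{0\}}$ to $\C(\cX)$ is such a valuation, and its residue field is finite over $\C(Y)$. So $Y$ is uniruled, a contradiction.
\end{proof}

\subsection{Proof of Theorem~A}

Write $H=H_{\{1,\dots,n\}}$, and let $G\subset H$ be a subgroup. If $G$ contains some $\iota_i$, then $X/G$ is uniruled. Otherwise, each non-trivial element of $G$ has at least two eigenvalues $-1$ at each of its fixed points. Then $G$ acts freely in codimension one, and $X/G$ has canonical singularities by the Reid--Tai criterion~\cite{Re}. Its canonical class is ample. The same applies to each $X_I$, and this proves the converse statement.

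\smallskip
Now suppose $\dim Y=n$. We prove by induction on $n$ that $L=\C(X)^G$ for some $G\subset H$. The case $n=0$ is trivial. By Propositions~\ref{p:three} and~\ref{p:two} we may assume $k_1\le2$.

Let $Y'$ be a smooth projective model of $L'=L\cdot\C(C_1)$. It is not uniruled, and $f':X\dashrightarrow Y'$ is a map over $C_1$. For very general $c\in C_1$, it restricts to a map of degree $\deg f'$ from $\{c\}\times C_2\times\dots\times C_n$ onto the non-uniruled fiber $Y'_c$. By induction, this restriction is birationally the quotient by a subgroup of $H$. One subgroup $G'$ occurs for infinitely many $c$. So $f'$ is $G'$-invariant of degree $|G'|$, and $L'=\C(X)^{G'}$.

If $L=L'$ we are done. Otherwise $L$ is the fixed field of an involution $\sigma$ of $L'$, which acts biregularly on the canonical model $X/G'$. The bicanonical map of $X/G'$ is the finite map $X/G'\to X/H$. So $\sigma$ acts on
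$$X/H=\prod_{g_i\ge3}C_i\times\prod_{g_i=2}\bP^1$$
and preserves the branch divisor. This divisor is the pull-back of the six branch points on each $\bP^1$.

The induced action on the MRC quotient $\prod_{g_i\ge3}C_i$ is trivial, because these curves are pairwise non-isomorphic and have no automorphisms. The action on each fiber $\prod\bP^1$ is trivial too, because the sets of six points are pairwise projectively inequivalent and have trivial stabilizers. Hence $L\supset\C(X)^H$, and Galois theory gives $L=\C(X)^G$.

\smallskip
Finally suppose $\dim Y=m<n$. Choose $I$ with $|I|=m$ such that $df$ is generically injective on the directions tangent to $X_I$. For $z$ general in the product of the other factors, $f$ restricts to a dominant map $f_z:X_I\dashrightarrow Y$. By the previous case, $f_z$ is a quotient map $X_I\to X_I/G$ followed by a birational map. In particular $Y$ is of general type, so $\mathrm{Bir}(Y)$ is finite. There are thus only finitely many possibilities for $f_z$. One of them occurs for a Zariski dense set of $z$, and so $f$ factors through $X_I$. \qed

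\section{Symmetric powers}

\subsection{Trigonal curves}

Let $C_0$ be a curve of genus $g$ with a simply branched map $u:C_0\to\bP^1$ of degree three. Such curves exist in every genus. The induced map $u^{(n)}:C_0^{(n)}\to(\bP^1)^{(n)}=\bP^n$ makes $\C(\bP^n)$ a subfield of $\C(C_0^{(n)})$.

\begin{prop}\label{p:trigonal}
If $g\ge3n-1$, then $C_0^{(n)}$ has property {\rm (NV)}. If $g\ge6n-1$, then for every semipositive $(M,h)$ the ratios of sections of $K\otimes M\otimes\cJ(h)$ generate a field containing $\C(\bP^n)$.
\end{prop}

\begin{proof}
By induction we may assume that $C_0^{(n-1)}$ has property (NV). Let $q:C_0\times C_0^{(n-1)}\to C_0^{(n)}$ be the addition map, and suppose $3m<g-1$. Apply~\eqref{e:RR} with $N=u^*\cO(-m)$. We obtain a non-zero section $\theta$ of $K+q^*M$ such that $\theta,u\theta,\dots,u^m\theta$ are all holomorphic and $L^2$. Here $u$ is evaluated on the first factor.

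Their traces $\Theta_0,\dots,\Theta_m$ under $q$ are sections of $K\otimes M\otimes\cJ(h)$, by the Cauchy--Schwarz inequality. At a general point $c_1+\dots+c_n$, in a local trivialization,
$$\Theta_a=\sum_{j=1}^n w_j\,u(c_j)^a,$$
where all $w_j\neq0$ and the $u(c_j)$ are distinct. For $m=n-1$, the Vandermonde determinant shows that some $\Theta_a$ is non-zero.

For $m=2n-1$ we use Prony's classical method. Write $\prod_j(z-u(c_j))=z^n+\sum_{b<n}e_bz^b$. Then
$$\sum_{b=0}^{n-1}e_b\,\Theta_{a+b}=-\Theta_{a+n},\qquad 0\le a<n.$$
The determinant of this system is $\prod_j w_j\prod_{j<l}(u(c_j)-u(c_l))^2\ne0$. So the $e_b$, which generate $\C(\bP^n)$, are rational functions of the ratios of the $\Theta_a$.
\end{proof}

The first part of the next lemma is used for $n=2$ in~\cite{IMZ}.

\begin{lem}\label{l:primitive}
There is no field strictly between $\C(\bP^n)$ and $\C(C_0^{(n)})$. No non-zero rational bicanonical form on $\bP^n$ pulls back to a regular form on $C_0^{(n)}$.
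\end{lem}

\begin{proof}
The Galois closure $\tilde C$ of $u$ has group $S_3$. So $\tilde C^n\to\bP^n$ is Galois with group $S_3\wr S_n$, and $C_0^{(n)}$ corresponds to the subgroup $S_2\wr S_n$. A strictly larger subgroup contains an element $(\gamma_1,\dots,\gamma_n)\in S_3^n$ with $\gamma_1\notin S_2$. Conjugating the first copy of $S_2$ by this element, we see that the subgroup contains the first copy of $S_3$. It is therefore the whole group.

Every point $z\in\bP^1$ has a preimage $c(z)$ at which $u$ is unramified. So every point $\sum m_jz_j$ of $\bP^n$, with the $z_j$ distinct, has a preimage $\sum m_jc(z_j)$ at which $u^{(n)}$ is a local isomorphism. A form with regular pull-back is thus regular on $\bP^n$, hence zero.
\end{proof}

\subsection{Proof of Theorem~C}

We need a metric that does not degenerate along the trigonal fiber. The construction is a variant of Tsuji's~\cite{Ts}, and we give it at the end of this subsection.

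\begin{lem}\label{l:mass}
Let $\cY\to T$ be a fibration of a smooth projective variety over a smooth projective curve, with non-uniruled general fiber. Then $K_{\cY/T}$ has a semipositive metric $\nu$ whose restriction to almost every fiber is a psh volume form of mass at least $1$.
\end{lem}

\begin{proof}[Proof of Theorem~C]
Suppose first that $Y$ is smooth, projective, non-uniruled and of dimension $n$. We show that $k=\deg f$ equals $1$.

Spread out $f$ over $B$ as in Section~\ref{s:trace}. A suitable compactification of $B$ maps onto $\overline M_g$. In it, choose an irreducible curve through $b$ and through a point above the trigonal curve $C_0$. After normalization and a finite base change, we obtain a smooth projective curve $T$, a point $0\in T$, and a dominant map $F:\cX\dashrightarrow\cY$ of degree $k$ over $T$. Here $\cY$ is smooth and projective with non-uniruled general fiber. Near $0$, $\cX$ is the relative symmetric power of a smooth family of curves $C_t$ with central fiber $C_0$. All but countably many of the $C_t$ are very general.

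Take $\nu$ as in Lemma~\ref{l:mass}. Near $X_0$, the pull-back $\mu=F^*\nu$ is a semipositive metric on $K_{\cX/T}$. Its restriction $\mu_t$ has mass at least $1$ for almost all $t$. Since psh functions are upper semicontinuous, $\mu_0$ is not identically zero.

Let $\cV$ be the saturated subsheaf of the direct image of $2K_{\cX/T}$ whose general fiber is $V_t=F^*H^0(2K_{Y_t})$. By (OT), each $\Theta\in U(\mu_0)$ extends to an $L^2$ section over a disc. For almost all $t$, the restriction of this extension to $X_t$ lies in $U(\mu_t)$, and so in $V_t$ by Lemma~\ref{l:sub}. Hence $\Theta$ lies in the fiber of $\cV$ at $0$. It is therefore the restriction to $X_0$ of an algebraic local section of $\cV$.

By Proposition~\ref{p:trigonal}, $U(\mu_0)\ne0$. So Proposition~\ref{p:special} applies, and $k=[\C(X_0):L_0]$. The ratios of elements of $U(\mu_0)$ lie in $L_0$, so $L_0\supset\C(\bP^n)$ by Proposition~\ref{p:trigonal}. Proposition~\ref{p:special} also shows that some non-zero regular bicanonical form on $X_0$ is pulled back from $L_0$. By Lemma~\ref{l:primitive}, $L_0=\C(X_0)$, and so $k=1$.

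\smallskip
Next suppose that $Y$ is non-uniruled of dimension $m$, with $0<m<n$. For general $D\in C^{(n-m)}$, the restriction of $f$ to $D+C^{(m)}$ is dominant. By the first case, $Y$ is birational to $C^{(m)}$. We thus get a rational map $C^{(n)}\dashrightarrow J(C)$ whose image has dimension $m$. Up to translation, it is the Abel--Jacobi map followed by an endomorphism of $J(C)$. Since $J(C)$ is simple, the image has dimension $0$ or $n$. This is a contradiction.

Finally, let $Y$ be any target that is not rationally connected. Its MRC quotient $Z$ is non-uniruled of positive dimension~\cite{GHS}. By the above, $C^{(n)}\dashrightarrow Z$ is birational, and hence so is $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mass}]
The canonical class of a general fiber is pseudo-effective. By~\cite[V.1.4]{Na} and semicontinuity, there is an ample line bundle $A$ on $\cY$ such that $mK_{Y_t}+A$ has a non-zero section for all $m\ge1$ and all smooth fibers. Give $A$ a smooth metric with positive curvature $\omega_A$. On a general fiber, set
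$$\nu_m=\sup\Big\{|\sigma|^{2/m}:\ \sigma\in H^0(mK_{Y_t}+A),\ \int_{Y_t}|\sigma|^{2/m}\le1\Big\}.$$
By the positivity of relative $m$-Bergman kernels, see~\cite{BeP} and~\cite[\S4]{PT}, these forms are the restrictions of a singular metric on $K_{\cY/T}$ with curvature $\ge-\frac1m\omega_A$.

The weights of these metrics are thus relatively compact in $L^1(\cY)$, up to additive constants. Each $\nu_m$ has mass at least $1$ on almost every fiber. By the mean value inequality, the $\nu_m$ are also uniformly bounded over a small disc of regular values. So the constants remain bounded, and the weights are uniformly bounded above.

A subsequence converges in $L^1$ and almost everywhere to the weight of a semipositive metric $\nu$. By Fubini's theorem and dominated convergence, $\nu$ has mass at least $1$ on almost every fiber.
\end{proof}

\subsection{Low genus}\label{s:examples}

Factors of genus one cannot be allowed in Theorem~A, because isogenies give infinitely many non-uniruled subfields. The quotients in genus two do occur. For instance, if $g_1=g_2=2$, then $(C_1\times C_2)/\langle\iota_1\iota_2\rangle$ is a surface of general type. By Theorem~A, it is the only non-ruled surface onto which $C_1\times C_2$ maps with degree $>1$.

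Theorem~C fails for $g=n$, since $C^{(n)}$ is then birational to $J(C)$. It also fails for $g=n+1\ge3$. In that case $C^{(n)}$ is birational to a symmetric theta divisor, whose quotient by $-1$ is of general type. Our argument leaves open the range $n+2\le g<6n-1$.

\end{document}
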